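\documentclass[11pt]{amsart}

\newcommand{\BF}{{\mathbf F}}
\newcommand{\BQ}{{\mathbf Q}}
\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\li}{li}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{acks}{Acknowledgments}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title{Counting Carmichael numbers of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all large $X$ there are more than $X^{0.393}$ rigid
Carmichael numbers of order~$2$ up to~$X$, and more than $X^{0.393}$
non-rigid ones. More generally, if there are $x^{1-o(1)}$ primes $p$ of
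size~$x$ for which $p^2-1$ is $x^\theta$-smooth, then both counts are at
least $X^{1-\theta-o(1)}$. This is the exponent that the heuristic of
Erd\H{o}s and Howe predicts, and we obtain it for every $\theta<1$.
The proof uses the recently announced extended Riemann hypothesis and two
recent theorems on shifted primes.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

Following Howe~\cite{howe}, we say that a composite integer $n$ is a
{\it Carmichael number of order $m$\/} if $x\mapsto x^n$ is an endomorphism
of every commutative $\BZ/n\BZ$-algebra that has $m$ generators as a module.
Howe's main theorem says that this happens exactly when $n$ is squarefree and
is congruent to a power of $p$ modulo $p^r-1$ for all primes $p\mid n$ and
all $r\le m$. For $m=2$ the congruences read
$$n\equiv 1 \quad\text{or}\quad n\equiv p \pmod{p^2-1}
\qquad\text{for every prime $p\mid n$,}$$
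and $n$ is called {\it rigid\/} if the first alternative always holds.

The criterion does not say how often it is met. Adapting an argument of
Erd\H{o}s~\cite{erdos}, Howe predicted that it is met infinitely often.
The prediction rests on two assumptions: that the numbers $p^r-1$ divide a
common smooth modulus for many primes $p$, and that the products of these
primes are evenly spread among the units for that modulus.
For $m=1$, infinitude was proved by Alford, Granville, and
Pomerance~\cite{agp}, and the count up to $X$ is now known to be
$X^{1-o(1)}$ (see \cite{kkhh}, \cite{granville}). For $m=2$,
Shunia~\cite{shunia} has just shown that the second alternative holds at
every prime factor for at least $X^c$ squarefree composites up to $X$, with
$c=4^{-2\cdot10^{15}}$. He also reports an independent proof of infinitude by
Ivanov.

We will prove the following theorem.

\begin{theorem}
\label{main}
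Let $\kappa<1-e^{-1/2}=0.3934\ldots$. For all sufficiently large $X$ there
are more than $X^\kappa$ rigid Carmichael numbers of order $2$ up to $X$,
and more than $X^\kappa$ non-rigid ones.
\end{theorem}

The exponent is limited only by the supply of primes. Theorem~\ref{main}
follows from the next result, which shows that for $m=2$ the second
assumption of the heuristic can be dropped at no cost in the exponent.

\begin{theorem}
\label{transfer}
Let $0<\theta<1$, and suppose that as $x\to\infty$ there are $x^{1-o(1)}$
primes $p\in(x/2,x]$ for which $p^2-1$ is $x^\theta$-smooth. Then there are
at least $X^{1-\theta-o(1)}$ rigid Carmichael numbers of order $2$ up
to $X$, and at least $X^{1-\theta-o(1)}$ non-rigid ones.
\end{theorem}

(Our proofs use three results from preprints of 2026: the extended Riemann
hypothesis~\cite{erh}, the Dickman law for $p-1$~\cite{pd}, and Hughes's
theorem on multiplicative functions at shifted primes~\cite{hughes}. The
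first and third are also the inputs of~\cite{shunia}. We state all three in
Section~\ref{S-primes}. We have not checked their proofs, and a reader who
prefers to may regard them as hypotheses of our results.)

The difficulty is that the natural modulus has logarithm about $x^\theta$.
When $\theta>1/2$, even the Riemann hypothesis says nothing about its
characters at primes of size~$x$. We must therefore correct our products
with much larger primes~$p$. We can make $p-1$ smooth, but each $p+1$
enlarges the modulus, so each correction creates new congruences to be met.
Our main observation is that a product of many numbers $p+1$ can be written
in this form in very many ways, by rearranging its prime factors. These
rearrangements cost nothing in the modulus, and we show that they gain more
than the new congruences lose.

One expects $X^{1-o(1)}$ Carmichael numbers of every order up to $X$, and we
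do not prove this. For $m=2$ it would follow from Theorem~\ref{transfer} if
the hypothesis were known for all $\theta>0$, but we can verify the
hypothesis only for $\theta>e^{-1/2}$. For $m\ge3$ we prove nothing, since we
cannot make $p^2+p+1$ smooth enough.

\begin{acks}
Several ideas are borrowed. Shunia~\cite{shunia} uses primes for which $p-1$
is smooth and $p+1$ has many factors, and our Lemma~\ref{supply2} is a
variant of his Proposition~3.1. He also treats a new prime modulus with
products that agree modulo the old ones, by counting prime divisors of
differences and splitting primes in Kummer fields, in the manner of
Hooley~\cite{hooley}; Lemma~\ref{goodprimes} is a version of that argument.
The use of unrestricted primes whose conditions are added to the modulus
appears in~\cite{granville}, which draws on Larsen~\cite{larsen}.
Lemma~\ref{split} begins with a standard device from the study of
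sunflowers (see~\cite{alwz}).
\end{acks}

\begin{conventions}
The letters $p$, $q$, and $\ell$ denote primes. An integer is
{\it $y$-smooth\/} if it has no prime factor greater than $y$. For sets $A$
and $B$ of integers or residues, $AB$ is the set of all products $ab$.
For a finite set $S$ of primes, $\Pi(S)$ is the set of products of subsets
of~$S$.
\end{conventions}

\section{Proof of the theorems}
\label{S-proof}

Most of our work goes into the following statement, which we prove in
Sections~\ref{S-blocks} and~\ref{S-constructing}.

\begin{proposition}
\label{completion}
Let $0<\eps\le1/4$. There is a constant $u$ such that the following holds for
all $y$ that are sufficiently large in terms of $\eps$. Let $L$ be a positive
integer with $\log L\le 20y$, and let $E$ be a set of primes greater than $y$
with $\sum_{\ell\in E}1/\ell\le y^{-\eps}$. Then there is a set $S$ of primes,
each at most $y^u$, such that
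\begin{enumerate}
\item[(a)] no element of $E$ divides $p(p^2-1)$ for any $p\in S$\textup{;}
\item[(b)] if $N$ is the least common multiple of the $p^2-1$ for $p\in S$,
then every unit class modulo $LN$ contains an element $b$ of $\Pi(S)$ with
$\log b\le y^{1+\eps}$.
\end{enumerate}
\end{proposition}

Suppose $\theta$ is as in Theorem~\ref{transfer}, and fix $\eps>0$ with
$\theta+5\eps<1$. Given a large $X$, define $x$, $y$, and $J$ by
$$\log X=(1+\eps)\,x^{\theta+3\eps}\log x,\qquad y=x^{\theta+\eps},\qquad
J=\lfloor x^{\theta+3\eps}\rfloor.$$
Let $P$ be the set of primes in the hypothesis, and let $L_P$ be the least
common multiple of the $p^2-1$ for $p\in P$. Then
$\log L_P\le2\pi(x^\theta)\log x\le y$.

Let $a$ be a product of $J$ distinct elements of $P$. Its prime factors
exceed $y$, and the sum of their reciprocals is at most $2J/x=o(y^{-\eps})$.
So we may apply Proposition~\ref{completion} with $L=L_P$ and with $E$ the set
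of prime factors of $a$. By~(a), the integer $a$ is a unit modulo $LN$.
By~(b), there is a $b\in\Pi(S)$ with $ab\equiv1\bmod LN$ and
$\log b\le x^{\theta+2\eps}$. The integer $n=ab$ is squarefree, composite,
and at most $X$, and $p^2-1$ divides $n-1$ for every $p\mid n$. By Howe's
criterion it is a rigid Carmichael number of order~$2$.

The number of choices for $a$ is at least
$$(\#P/J)^J=X^{(1-\theta-3\eps)/(1+\eps)-o(1)},$$
and an integer $n\le X$ has only $X^{o(1)}$ divisors. Since $\eps$ can be as
small as we like, this proves the rigid half of Theorem~\ref{transfer}. We
prove the other half in Section~\ref{S-nonrigid}. Theorem~\ref{main} follows
from Theorem~\ref{transfer} and Lemma~\ref{supply1} below.

The same argument with $a=p$, $L=p^2-1$, and $y=\log p$ gives:

\begin{corollary}
Let $\eps>0$. Every sufficiently large prime $p$ divides a rigid Carmichael
number $n$ of order $2$ with $\log n\le(\log p)^{1+\eps}$.
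\end{corollary}

\section{Two supplies of primes}
\label{S-primes}

Here are the three recent results that we use. We take (A) and (C) in the
form in which they are quoted in~\cite[Sections 1.4 and 2.3]{shunia}.

\begin{enumerate}
\item[(A)] (\cite[Theorem 1.1 and Corollary 1.2]{erh}.) No Dedekind zeta
function and no Dirichlet $L$-function has a zero with real part greater
than~$1/2$.
\item[(B)] (\cite[Section 1]{pd}.) For fixed $u\ge1$, the number of $p\le x$
with $p-1$ being $x^{1/u}$-smooth is $(\rho(u)+o(1))\pi(x)$, where $\rho$ is
Dickman's function.
\item[(C)] (\cite[Theorem 3]{hughes}.) Let $\Lambda_w(n)$ be
$\prod_{\ell\le w}\ell/(\ell-1)$ if $n$ has no prime factor up to $w$, and
$0$ otherwise. There is a constant $B_0$ such that, uniformly for
$\nu=\pm1$, for multiplicative $f$ with $|f|\le1$, and for
$(\log x)^{B_0}\le w\le\exp\sqrt{\log x}$,
$$\sum_{p\le x}f(p+\nu)\log p=\sum_{1<n\le x}f(n+\nu)\Lambda_w(n)
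+O\bigl(x(\log x)^{-1/4}\bigr).$$
\end{enumerate}

We need three standard consequences of (A). If $\chi$ is a nonprincipal
character modulo $Q$ and $c$ is a unit modulo $Q$, then
by~\cite[Section 13.1]{mv}
\begin{equation}
\label{grh}
\sum_{p\le x}\chi(p)\ll x^{1/2}\log Qx,\qquad
\pi(x;Q,c)=\frac{\li x}{\varphi(Q)}+O(x^{1/2}\log Qx).
\end{equation}
If $K/\BQ$ is Galois of degree $n_K$ and unramified at the primes not
dividing $D$, then by~\cite[Th\'eor\`eme 4 and Proposition 6]{serre} the
number of $q\le x$ that split completely in $K$ is
\begin{equation}
\label{cheb}
\frac{\li x}{n_K}+O\bigl(x^{1/2}\log(n_KDx)\bigr).
\end{equation}
The implied constants are absolute.

\begin{lemma}
\label{supply1}
If $e^{-1/2}<\theta<1$, then for large $x$ there are $\gg x/\log x$ primes
$p\in(x/2,x]$ for which $p^2-1$ is $x^\theta$-smooth.
\end{lemma}

\begin{proof}
Let $w=(\log x)^{B_0}$. Apply (C) at $x$ and at $x/2$, both to $f=1$ and to
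the indicator function of the $x^\theta$-smooth numbers. We find that the sum
of $\log p$ over the $p\in(x/2,x]$ with $p+\nu$ not $x^\theta$-smooth is at
most
$$\sum_{x^\theta<q\le x+1}\ \sum_{\substack{x/2<n\le x\\ q\mid n+\nu}}
\Lambda_w(n)+o(x).$$
For $q\le x/w^{\log\log x}$ the inner sum is $(1+o(1))x/2q$, by the
fundamental lemma of the sieve. For larger $q$ it is $O((x/q)\log w)$, and
these $q$ contribute $o(x)$. So the total is $(\log(1/\theta)+o(1))x/2$ for
each sign~$\nu$. Since $2\log(1/\theta)<1$, the lemma follows from the prime
number theorem.
\end{proof}

\begin{lemma}
\label{supply2}
For every positive integer $R_0$ there is a $u>8$ such that, for large $y$
and $z=y^u$, there are $\gg z/\log z$ primes $p\in(2z/3,z]$ for which $p-1$
is $y$-smooth and $p+1$ has at least $R_0$ prime factors greater than~$y^8$.
\end{lemma}

\begin{proof}
By~\cite[Lemma 6.3]{ik}, for some absolute $c_0\in(0,1)$ there are upper
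bound sieve weights $\lambda_d$ for the odd primes $\ell\le z^{c_0}$,
supported on $d\le z^{1/3}$ and with $|\lambda_d|\le1$, such that
$\sum_d\lambda_d g(d)\ll\prod_\ell(1-g(\ell))$ uniformly for multiplicative
$g$ with $0\le g(\ell)\le\min(1/2,\,2/(\ell-1))$.

Let $0<\xi<c_0$ and $u=8\xi^{-R_0-1}$. The intervals
$(z^{\xi^{i+1}},z^{\xi^i}]$ for $1\le i\le R_0$ are disjoint and lie
above~$y^8$. Fix one of them, say $I$. We bound the number $Z$ of
$p\in(2z/3,z]$ for which $p-1$ is $y$-smooth and $p+1$ has no prime factor
in~$I$.

Let $Y$ be the set of $y$-smooth $n\le z$. We sift $Y$ by removing the class
$-1$ modulo each odd $\ell\le z^{c_0}$, and also the class $-2$ if
$\ell\in I$. Let $g_n(\ell)$ be $0$ if $\ell\mid n$, and otherwise let it be
the number of removed classes divided by $\ell-1$. The Bombieri--Vinogradov
theorem for smooth numbers~\cite{ft} gives
$$\sum_{d\le z^{1/3}}\max_{(c,d)=1}
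\Bigl|\#\{n\in Y:n\equiv c\bmod d\}-\frac{\#\{n\in Y:(n,d)=1\}}{\varphi(d)}\Bigr|
\ll_\xi\frac{z}{(\log z)^2}.$$
Each $d$ involves only $O_\xi(1)$ removed classes, all of them units, so
$$Z\le\sum_{n\in Y}\sum_d\lambda_dg_n(d)+o(z/\log z).$$
No prime in $I$ divides an element of $Y$, so by Mertens's theorem the inner
sum is $\ll\xi n/(\varphi(n)\log z)$, with an absolute constant once $z$ is
large. Writing $n/\varphi(n)=\sum_{d\mid n}\mu^2(d)/\varphi(d)$ and using
dominated convergence, we see that
$$\sum_{n\in Y}\frac{n}{\varphi(n)}
=(\rho(u)+o(1))\,z\sum_d\frac{\mu^2(d)}{d\varphi(d)}.$$
Thus $Z\le(c_1\xi\rho(u)+o(1))z/\log z$ for an absolute constant $c_1$.
By~(B) there are $(\rho(u)/3+o(1))z/\log z$ primes in $(2z/3,z]$ with $p-1$
being $y$-smooth, so it suffices to take $\xi<1/(6c_1R_0)$.
\end{proof}

\section{Rearranging and lifting}
\label{S-blocks}

Let $\eps$, $y$, $L$, and $E$ be as in Proposition~\ref{completion}. In this
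section and the next, $y$ is large, implied constants depend only on $\eps$,
and terms $o(1)$ are uniform in all other data. Put $\eta=\eps/3$ and
$R_0=\lceil8/\eta\rceil$, and let $u$ and $z=y^u$ be as in
Lemma~\ref{supply2}. Fix an integer $g\ge\max(6u,8/\eta)$, and put
$\gamma=1/g$, $C=2g-2$, and
$$j=\lceil y^{1-4\gamma}\rceil,\qquad T=\lceil y/j\rceil,\qquad
h=\lceil y^{\eta+3\gamma}\rceil,\qquad W=\lceil y(\log y)^2\rceil.$$

We will use three disjoint sets of primes. Since $CThW\le y^{1+2\eta}$,
Lemma~\ref{supply1} with $\theta=2/3$ provides a set $\cR$ of exactly $CThW$
primes $p\in(y^{3/2}/2,y^{3/2}]$, not in $E$ and not dividing $L$, with
$p^2-1$ being $y$-smooth. Call a prime $p$ {\it admissible\/} if $p\nmid L$
and no element of $E\cup\cR$ divides $p(p^2-1)$. The reciprocals of the
elements of $E\cup\cR$ have sum $O(y^{-\eps})$, so for $x\ge y^2$ only
$O(xy^{-\eps})$ primes up to $x$ are inadmissible. Let $\cT$ be the set of
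admissible primes in $(2y^4/3,y^4]$.

Let $k(p)$ be the largest divisor of $p+1$ that has no prime factor up
to~$y$. For $p\le z$ it has fewer than $u$ prime factors, counted with
multiplicity. So there are an integer $R<u$ and a set $\cP$ of $\gg z/\log z$
admissible primes as in Lemma~\ref{supply2} such that $k(p)$ has exactly $R$
prime factors for every $p\in\cP$. These $k(p)$ are coprime to the elements of
$\cR$, and also to those of $\cP$, because $k(p)\le(z+1)/2$. Call a modulus
$Q$ {\it allowed\/} if $\log Q\le y(\log y)^{3/2}$ and $Q$ has no prime
factor in $\cR\cup\cP$.

If $A$ is a nonempty set of integers coprime to $Q$, we define its
{\it defect\/} to be
$$\delta(A,Q)=\log\frac{\varphi(Q)}{\#(A\bmod Q)}.$$
Suppose $Q\mid Q'$, and suppose $A$ and $B$ consist of units modulo $Q'$.
Then $\delta(A,Q)\le\delta(A,Q')$. If $B$ meets a proportion at least
$e^{-\beta}$ of the unit classes modulo $Q'$ that lie above some one class
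modulo $Q$, then
\begin{equation}
\label{lift}
\delta(AB,Q')\le\delta(A,Q)+\beta.
\end{equation}
By averaging over the classes modulo $Q$ that $B$ meets, we may always take
$\beta=\delta(B,Q')-\delta(B,Q)$.

A {\it random block\/} is an integer $M=k(p_1)\cdots k(p_j)$, where the $p_i$
are drawn independently and uniformly from $\cP$. We will show that the
different ways of writing $M$ in this form lower a defect by about
$(R-4)j\log y$, while putting $M$ into the modulus raises it by at most about
$(R-8)j\log y$.

The probability that a given $d$ divides $k(p_i)$ is $O((\log z)/d)$. Call an
integer {\it clean\/} if it is not divisible by $q^2$ for any $q>y^8$.
Since $Tj\le2y$, a product of at most $T$ independent random blocks fails to
be clean with probability
\begin{equation}
\label{clean}
O\Bigl(\sum_{q>y^8}\frac{y^2(\log z)^2}{q^2}\Bigr)\le y^{-5}.
\end{equation}
Let $f(M)$ be the number of tuples in $\cP^j$ that give the block $M$. If $M$
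is clean then each such tuple has distinct entries, because each $k(p)$ has
a prime factor greater than $y^8$. The tuples are then the orderings of the
members of a family $\cF(M)$ of $j$-element sets. We will need to use one
block several times without repeating a prime, and the next lemma lets us do
so.

\begin{lemma}
\label{split}
If $M$ is a clean block, there are a set $F_0$ and families
$\cF_1,\ldots,\cF_C$ of sets disjoint from $F_0$ such that
$F_0\cup F\in\cF(M)$ for all $F\in\cF_i$, members of different families are
disjoint, and $\#\cF_i\ge y^{-j}\#\cF(M)$ for all $i$.
\end{lemma}

\begin{proof}
Choose $F_0$ maximal subject to being contained in at least
$(C^2j)^{-\#F_0}\#\cF(M)$ members of $\cF(M)$, and let $\cF'$ consist of
these members with $F_0$ removed. By maximality, each prime lies in a
proportion less than $1/(C^2j)$ of the members of $\cF'$. So $C$ independent
random members of $\cF'$ are pairwise disjoint with probability at
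least~$1/2$. Color the primes at random with $C$ colors, and let $\cF_i$
consist of the members of $\cF'$ all of whose elements have color~$i$. The
expected value of $\prod_i(\#\cF_i/\#\cF')$ is at least $C^{-Cj}/2$, so for
some coloring every factor is at least this large. Finally,
$2(C^{C+2}j)^j\le y^j$.
\end{proof}

Fix such a choice for every clean block $M$, and let $N_i(M)$ be the set of
integers $\prod_{p\in F}p$ for $F\in\cF_i$. If $M$ is not clean, let
$N_i(M)=\{1\}$.

\begin{lemma}
\label{rearrange}
Let $Q$ be allowed, let $A$ be a nonempty set of integers coprime to $Q$, and
let $1\le i\le C$. With probability at least $1-y^{-2}$, a random block $M$
satisfies
$$\delta(AN_i(M),Q)\le\max\bigl(j\log z,\ \delta(A,Q)\bigr)
-(R-4\gamma R-4-o(1))\,j\log y.$$
\end{lemma}

\begin{proof}
Let $\cM$ be the set of all blocks. Each is at most $z^j$ and has $Rj$ prime
factors, all in $(y,z]$. Since $j\le y/2$ and $\sum_{y<q\le z}1/q=O(1)$, we
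have
\begin{equation}
\label{fewblocks}
\#\cM\le z^j\sum_{M\in\cM}\frac1M
\le z^jj^{-Rj}\prod_{y<q\le z}\Bigl(1-\frac jq\Bigr)^{-1}
=z^jj^{-Rj}e^{O(j)}.
\end{equation}

Identify $A$ with its image modulo $Q$, and write $\delta=\delta(A,Q)$.
Consider the congruence
$$a\,p_1\cdots p_j\equiv a'\,p_1'\cdots p_j'\pmod Q\qquad(a,a'\in A).$$
Let $c(M)$ be $\varphi(Q)/(\#A)^2$ times the number of solutions in which
both tuples of primes lie in $\cP^j$ and give the block~$M$. We bound the
sum of the $c(M)$ by letting the $p_i$ and $p_i'$ be any primes up to $z$ that
do not divide~$Q$. Orthogonality, Parseval's identity, and~\eqref{grh} give
\begin{equation}
\label{energy}
\sum_{M\in\cM}c(M)\le\sum_{\chi\bmod Q}
\Bigl|\frac1{\#A}\sum_{a\in A}\chi(a)\Bigr|^2
\Bigl|\sum_{p\le z}\chi(p)\Bigr|^{2j}
\le z^{2j}+e^\delta z^jy^{2j+o(j)}.
\end{equation}

If $M$ is clean, the sets $F_0\cup F$ with $F\in\cF_i$ account for at least
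$y^{-j}f(M)$ tuples. Multiplication by the product of $F_0$ does not change a
defect, so the Cauchy--Schwarz inequality gives
$$\exp\delta(AN_i(M),Q)\le y^{2j}c(M)/f(M)^2.$$
The block $M$ is drawn with probability $f(M)/(\#\cP)^j$. Put
$f_0=(\#\cP)^j/(y^3\#\cM)$. Then $f(M)<f_0$ with probability at
most~$y^{-3}$. The other blocks contribute at most
$\sum_Mc(M)/(f_0(\#\cP)^j)$ to the expected value of $c(M)/f(M)^2$.
By Markov's inequality and~\eqref{clean}, with probability at least
$1-2y^{-3}-y^{-5}$ we have
$$\exp\delta(AN_i(M),Q)\le
y^{2j+6}\frac{\#\cM}{(\#\cP)^{2j}}\sum_{M'\in\cM}c(M').$$
By \eqref{fewblocks} and \eqref{energy}, the right-hand side is at most
$y^{4j+o(j)}j^{-Rj}\max(z^j,e^\delta)$. The lemma follows because
$j\ge y^{1-4\gamma}$.
\end{proof}

Now we turn to the cost of enlarging the modulus, first by a single prime.
Suppose $V$ is a set of $W$ primes from $\cR$, suppose $Q$ has no prime factor
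in $\cR$, and suppose $B$ is a nonempty subset of $\Pi(V)$ that lies in one
class modulo~$Q$. Let $q\in(y,z]$ be a prime not in~$\cR$. We call $q$
{\it good\/} for $(B,Q)$ if every $B'\subseteq B$ with $\#B'\ge\#B/2$ has the
following two properties:
\begin{enumerate}
\item[(i)] $B'$ meets at least $q/y^{1+2\gamma}$ classes modulo $Qq$;
\item[(ii)] if $q>y^8$, then $q\nmid Q$ and the quotients of elements of $B'$
generate a subgroup of $\BF_q^*$ of index at most $y^{1-\eta}$.
\end{enumerate}
Otherwise we call $q$ {\it bad}.

\begin{lemma}
\label{goodprimes}
If $\#B\ge z$ and $\log Q\le y^2$, then the sum of $1/q$ over the bad primes
is at most $y^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $c_q$ be the proportion of pairs $(b,b')\in B^2$ with
$b\equiv b'\bmod Qq$. A nonzero difference $b-b'$ has $O(W\log y)$ prime
factors, so
$$\sum_{q\le z}c_q\le z/\#B+O(W\log y)\le y^{1+o(1)}.$$
If (i) fails for some $B'$ then $c_q\ge y^{1+2\gamma}/4q$. These primes
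therefore contribute at most $y^{-2\gamma+o(1)}$. The primes $q>y^8$ that
divide $Q$ contribute at most~$y^{-6}$.

For every other bad $q$ we have $q>y^8$, and for some $B'$ the index $d$
in~(ii) exceeds $y^{1-\eta}$. By~(i) we have $d\le y^{1+2\gamma}$. Then
$d\mid q-1$, and for at least a fifth of all pairs $(b,b')\in B^2$ we have
$b\ne b'$ and $b/b'$ is a $d$th power modulo~$q$. For these pairs $q$ splits
completely in $K=\BQ(\zeta_d,(b/b')^{1/d})$.

Now fix $b\ne b'$ and $d$. Some prime of $V$ has valuation $\pm1$ in $b/b'$.
It exceeds $d$, so it is unramified in $\BQ(\zeta_d)$, and hence $K$ has
degree $d\varphi(d)$. Only primes dividing $dbb'$ ramify in $K$, and
$\log dbb'\le y^{1+o(1)}$. By \eqref{cheb} and partial summation, the sum of
$1/q$ over the $q\in(y^8,z]$ that split completely in $K$ is
$O(1/d\varphi(d))+y^{-3+o(1)}$. Summing over
$y^{1-\eta}<d\le y^{1+2\gamma}$ and averaging over the pairs, we find that
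the remaining bad primes contribute $O(y^{\eta-1})$.
\end{proof}

\begin{lemma}
\label{lifting}
Let $Q$ be allowed, and let $U$ be a set of $hW$ primes from $\cR$. With
probability at least $1-y^{-2}$, a random block $M$ satisfies
$$\delta(A\,\Pi(U),QM)\le\delta(A,Q)+(R+2\gamma R-\eta R_0+o(1))\,j\log y$$
for every nonempty set $A$ of integers coprime to $QM$.
\end{lemma}

\begin{proof}
Put $n=Rj$. List the prime factors of $k(p_1)$ in nondecreasing order, then
those of $k(p_2)$, and so on, to get a sequence $q_1,\ldots,q_n$. Let
$Q_l=Qq_1\cdots q_l$. Divide $U$ into $h$ sets of size $W$, and for the moment
let $V$ be one of them.

The classes modulo $Q_0,\ldots,Q_n$ cut $\Pi(V)$ into a forest, whose nodes
at level $l$ are the sets
$$B_l(b)=\{b'\in\Pi(V):b'\equiv b\bmod Q_l\}\qquad(b\in\Pi(V)).$$
Let $\beta(b)$ be the number of $l$ for which $q_l$ is bad for
$(B_{l-1}(b),Q_{l-1})$, and let $\beta'(b)$ count only those of these $l$
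with $\#B_{l-1}(b)\ge z$. For a nonempty $B\subseteq\Pi(V)$, let $\Psi(B)$ be
the average of $y^{\gamma\beta(b)}$ over~$B$.

First we bound $\Psi(\Pi(V))$. A given sequence $q_1,\ldots,q_n$ occurs with
probability at most $O(\log z)^j/(q_1\cdots q_n)$. Fix $b$, and sum over
$q_n$, then over $q_{n-1}$, and so on, using Lemma~\ref{goodprimes} each time.
We find that the expected value of $y^{\gamma\beta'(b)}$ is at most
$$O(\log z)^j\Bigl(1+\sum_{y<q\le z}\frac1q\Bigr)^n=(\log y)^{O(j)}.$$
If $\beta(b)\ne\beta'(b)$ then $\#B_n(b)<z$, and the proportion of such $b$
is at most $zQ_n2^{-W}\le y^{-\gamma n}$. So the expected value of
$\Psi(\Pi(V))$ is $(\log y)^{O(j)}$. By Markov's inequality, with probability
at least $1-hy^{-3}$ we have $\Psi(\Pi(V))\le y^3(\log y)^{O(j)}$ for all $h$
sets~$V$. Assume that this is so.

Next we prune each forest to a tree. Keep one node $B$ of level $0$ with
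$\Psi(B)\le\Psi(\Pi(V))$. Whenever a node $B$ has been kept, keep those of its
children $B^*$ with $\Psi(B^*)\le2\Psi(B)$. These children together contain
at least half of the elements of~$B$. The function $\beta$ is constant on each
node of level $n$, and on a kept one we have
$y^{\gamma\beta}\le2^ny^3(\log y)^{O(j)}$. Thus $\beta=o(j)$ on every kept
node of level~$n$.

Now take one kept node of level $l-1$ from each of the $h$ trees, and let
$C_1,\ldots,C_h$ be the sets of classes modulo $Q_l$ of their kept children.
Each $C_i$ lies in a coset of the kernel $G_l$ of
$(\BZ/Q_l\BZ)^*\to(\BZ/Q_{l-1}\BZ)^*$, and $\#G_l\le q_l$. Suppose that $q_l$
is good for at least half of the $h$ nodes. We claim that
\begin{equation}
\label{level}
\frac{\#(C_1\cdots C_h)}{\#G_l}\ge
\begin{cases}
y^{-1-2\gamma}&\text{in all cases,}\\
y^{-1+\eta}&\text{if $q_l>y^8$.}
\end{cases}
\end{equation}
The first bound is immediate from~(i). For the second, note that
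$G_l\cong\BF_{q_l}^*$, and let $H\subseteq G_l$ be the stabilizer of
$C_1\cdots C_h$. Kneser's addition theorem says that
$$\#(C_1\cdots C_h)\ge\#H+\sum_{i=1}^h\bigl(\#(C_iH)-\#H\bigr).$$
If $H$ has index at most $y^{1-\eta}$ we are done. Otherwise (ii) shows that
$C_i$ meets at least two cosets of $H$ whenever $q_l$ is good for the $i$th
node, and then the $i$th summand is at least $\#C_i/2$. By (i) the sum is at
least $hq_l/4y^{1+2\gamma}\ge q_l/y^{1-\eta}$. This proves~\eqref{level}.

The number of classes modulo $Q_n$ met by the product of our $h$ nodes is at
least $\#(C_1\cdots C_h)$ times the least such number for an $h$-tuple of kept
children. Start at the roots and always pass to a tuple that attains this
minimum. We obtain $h$ paths such that the product of the roots meets at
least $\prod_l\#(C_1\cdots C_h)$ classes modulo $Q_n$, the factors being
computed along the paths. Each path has $o(j)$ bad levels, so there are only
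$o(j)$ levels that are bad for more than half of the paths. At these levels
the ratio in \eqref{level} is at least $1/z$, and at all others \eqref{level}
holds. At least $R_0j$ levels have $q_l>y^8$. So the product of the roots,
which is a subset of $\Pi(U)$ lying in one class modulo $Q$, meets a
proportion at least $y^{-(R+2\gamma R-\eta R_0+o(1))j}$ of the unit classes
modulo $QM$ above that class. The lemma follows from~\eqref{lift}.
\end{proof}

\section{Constructing the set $S$}
\label{S-constructing}

In this section we prove Proposition~\ref{completion}. Let
$t=\lceil y^{1-\gamma}\rceil$. Draw random blocks $M_1,\ldots,M_T$, uniform
random primes $r_1,\ldots,r_{2t}$ from $\cT$, and a uniform random integer
$s_0$ with $0\le s_0<t$, all independently. With probability $1-o(1)$ the
$r_i$ are distinct and $M_1\cdots M_T$ is clean. Let $L_0$ be the least common
multiple of the $y$-smooth integers up to $z^2$, so that $\log L_0=O(y)$. For
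$0\le s\le2t$ put
$$Q(s)=LL_0\,M_1\cdots M_T\prod_{i\le s}(r_i^2-1).$$
Every divisor of $Q(2t)$ is allowed.

First we use the blocks to make $C$ sets of small defect. Divide $\cR$ in
advance into sets $U_{i,\tau}$ of size $hW$, for $1\le i\le C$ and
$1\le\tau\le T$, and let
$$A_i=\prod_{\tau=1}^TN_i(M_\tau)\,\Pi(U_{i,\tau}).$$
Fix $i$, and let $\delta_\tau$ be the defect of the product of the first
$\tau$ factors modulo $Q(2t)/(M_{\tau+1}\cdots M_T)$. Then $\delta_0=O(y)$.
The block $M_\tau$ is independent of the set and the modulus that define
$\delta_{\tau-1}$, so Lemmas~\ref{rearrange} and~\ref{lifting} apply. Since
$4+6\gamma R-\eta R_0\le-3$, they show that
$$\delta_\tau\le\max(j\log z,\ \delta_{\tau-1})-2j\log y$$
with probability at least $1-2y^{-2}$. Now $2Tj\log y\ge2y\log y>\delta_0$, so
with probability $1-o(1)$ we have $\delta(A_i,Q(2t))\le j\log z$ for all~$i$.
In that case the nonnegative nondecreasing function
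$$D(s)=\sum_{i=1}^C\delta(A_i,Q(s))$$
satisfies $D(2t)\le y^{1-3\gamma}$.

This bound is much smaller than $t$, so a typical $r_i$ adds almost nothing to
the defect. To make this precise, for $1\le k\le g-2$ put
$$\sigma_k=\lceil y^{1-(k+1)\gamma}\rceil\qquad\text{and}\qquad
s_k=s_{k-1}+2\sigma_k,$$
and note that $s_{g-2}\le2t$. The average of $D(s_k)-D(s_{k-1})$ over $s_0$ is
at most $2\sigma_kD(2t)/t$, which is at most $4y^{1-(k+3)\gamma}$ when our
bound on $D(2t)$ holds. So with probability $1-o(1)$ we have
\begin{equation}
\label{increments}
D(s_k)-D(s_{k-1})\le y^{1-(k+2)\gamma}/100\qquad(1\le k\le g-2).
\end{equation}

Now we use the $r_i$ to remove the defect that remains. They are coprime to
$LL_0$ and to all the numbers $r_{i'}^2-1$, whose prime factors are at most
$(y^4+1)/2$. Let $r_i^*=r_i$ if $r_i\nmid M_1\cdots M_T$, and let $r_i^*=1$
otherwise. Let $H_k$ be the product of the sets $\{1,r_i^*\}$ for
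$s_{k-1}<i\le s_{k-1}+\sigma_k$, and define
$$B_0=A_1,\qquad B_k=B_{k-1}H_kA_{k+1}\quad(1\le k\le g-2).$$
We claim that with probability $1-o(1)$
\begin{equation}
\label{descent}
\delta(B_k,Q(s_k))\le y^{1-(k+2)\gamma}/10\qquad(0\le k\le g-2).
\end{equation}

For $k=0$ this follows from the bound on $D(2t)$. For $k>0$, condition on the
blocks, on $s_0$, and on the $r_i$ with $i\le s_{k-1}$. These determine
$B_{k-1}$ and $Q=Q(s_{k-1})$. Suppose \eqref{descent} holds for $k-1$, so that
$\delta(B_{k-1},Q)\le\sigma_k/10$. For a probability measure $\mu$ on
$(\BZ/Q\BZ)^*$, let
$$\Delta(\mu)=\varphi(Q)\sum_a\mu(a)^2
=\sum_{\chi\bmod Q}\Bigl|\sum_a\mu(a)\chi(a)\Bigr|^2.$$
The defect of the support of $\mu$ is at most $\log\Delta(\mu)$, with
equality if $\mu$ is uniform on its support. Start with the uniform measure on
the image of $B_{k-1}$, and convolve it with the uniform measures on the
$\sigma_k$ sets $\{1,r_i^*\}$. Each convolution multiplies the term of $\chi$
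by $(1+\operatorname{Re}\chi(r_i^*))/2$. These factors are independent. For
nonprincipal $\chi$ each has expected value $1/2+o(1)\le2/3$, because the
character sum over all primes in $(2y^4/3,y^4]$ is at most $y^{3+o(1)}$
by~\eqref{grh}, and only $O(y^{4-\eps})$ of these primes are inadmissible or
divide a block. So the expected value of $\Delta-1$ for the resulting measure
is at most $e^{\sigma_k/10}(2/3)^{\sigma_k}$. This is $o(1)$, since
$\sigma_k\ge y^\gamma$. Thus with probability $1-o(1)$ we have
$\delta(B_{k-1}H_k,Q)\le1/100$, and then \eqref{lift} gives
$$\delta(B_k,Q(s_k))\le1/100+D(s_k)-D(s_{k-1}).$$
Together with \eqref{increments}, this proves~\eqref{descent}.

Put $s=s_{g-2}$ and $B=B_{g-2}$. We have shown that
$\delta(B,Q(s))\le1/10$ with probability $1-o(1)$. The same argument, using
$A_g,\ldots,A_{2g-2}$ and the indices $i$ with $s_{k-1}+\sigma_k<i\le s_k$,
gives a second set $B'$ with $\delta(B',Q(s))\le1/10$. Fix an outcome for
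which all of our events occur. Then $B$ and $B'$ each meet more than half of
the unit classes modulo $Q(s)$, so $BB'$ meets all of them.

Let $S$ consist of the primes in $\cR$, the primes $r_1,\ldots,r_s$, and the
primes that lie in a member of some $\cF(M_\tau)$. They are at most $z=y^u$,
and they satisfy~(a) by construction. For every $p\in S$ the number $p^2-1$
divides $Q(s)/L$, so $LN$ divides $Q(s)$, and $BB'$ meets every unit class
modulo~$LN$.

The elements of $BB'$ are squarefree. Indeed, the $U_{i,\tau}$ are disjoint,
the $r_i$ are distinct, Lemma~\ref{split} separates the $C$ uses of one block,
and no prime can occur for two different blocks because $M_1\cdots M_T$ is
clean. Finally, an element $b$ of $BB'$ has at most
$\#\cR+CTj+2t=O(y^{1+2\eta})$ prime factors, so $\log b\le y^{1+\eps}$. This
proves~(b), and completes the proof of Proposition~\ref{completion}.

\section{Non-rigid Carmichael numbers}
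\label{S-nonrigid}

It remains to prove the second half of Theorem~\ref{transfer}. As in Howe's
examples~\cite[Section 5]{howe}, we arrange for rigidity to fail at a single
prime~$p_0$. We return to the notation of Section~\ref{S-proof}.

Let $Q=2^{\lceil y\rceil}\prod_{\ell\le y}\ell$, so that $\log Q\le2y$, and
consider the primes $p_0\le Q^3$ with $p_0\equiv1\bmod Q$. Every odd prime
factor of $p_0+1$ exceeds~$y$. By~\eqref{grh} such $p_0$ exist, and a given
$\ell\in(y,y^2]$ divides $p_0+1$ for a proportion $O(1/\ell)$ of them. Also,
$p_0+1$ has only $O(y)$ prime factors greater than~$y^2$. By averaging, we can
choose $p_0$ so that the reciprocals of the odd prime factors of $p_0+1$ have
sum $O(1/y)$.

Remove from $P$ the $O(y)$ primes that divide $p_0^2-1$, and let $a$ be a
product of $J$ distinct primes from those that remain. Apply
Proposition~\ref{completion} with $L=(p_0^2-1)L_P$ and with $E$ the set of odd
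primes that divide $ap_0(p_0+1)$. No odd prime factor of $p_0+1$ divides
$L_PN$, and the power of $2$ in $L_PN$ is $y^{O(1)}$. It follows that
$\gcd(p_0^2-1,L_PN)$ divides $p_0-1$, so the congruences
$$n\equiv1\pmod{L_PN},\qquad n\equiv p_0\pmod{p_0^2-1}$$
have a common solution. That solution is a unit modulo $LN$, and so
is~$p_0a$. Hence there is a $b\in\Pi(S)$ with $\log b\le y^{1+\eps}$ such that
$n=p_0ab$ satisfies both congruences.

This $n$ is squarefree and composite, so by Howe's criterion it is a
Carmichael number of order~$2$, and the congruence at $p_0$ shows that it is
not rigid. Since $\log p_0\le6y$ we still have $n\le X$, and the count of
Section~\ref{S-proof} is unchanged. This completes the proofs of
Theorems~\ref{main} and~\ref{transfer}.

\end{document}
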